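\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{move}{Genus one move}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Y}{\rightsquigarrow}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Tors}{Tors}

\title{A short proof of the Matveev--Moussard theorem\\ on borromean surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moussard, refining a theorem of Matveev, proved that every isomorphism between the first homology groups of two closed oriented 3-manifolds that preserves the linking pairing is induced by borromean surgeries. We give a short proof from the Lickorish--Wallace theorem and one standard local move. It uses neither Matveev's theorem nor any classification of quadratic forms. Their place is taken by an elementary descent on the order of $H_1$, which involves two knots at a time.
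\end{abstract}

\section{Introduction}

All 3-manifolds are compact, connected and oriented, and homeomorphisms preserve orientation. Homology has integer coefficients unless stated otherwise. We write $M(\Gamma)$ for the result of borromean surgery on a Y-link $\Gamma\subset M$. The surgery induces an isomorphism $\xi_\Gamma\colon H_1(M)\to H_1(M(\Gamma))$, which sends the class of a curve lying away from $\Gamma$ to the class of the same curve.

\begin{theorem}[{Moussard \cite[Theorem 2.2]{Mou}}]
Let $M$ and $N$ be closed 3-manifolds, and let $\xi\colon H_1(M)\to H_1(N)$ be an isomorphism that preserves the linking pairing on the torsion subgroups. Then there are a Y-link $\Gamma\subset M$ and a homeomorphism $f\colon M(\Gamma)\to N$ such that $f_*\circ\xi_\Gamma=\xi$.
\end{theorem}

\paragraph{Earlier proofs.}
Matveev \cite{Mat} proved the theorem without the condition $f_*\circ\xi_\Gamma=\xi$. Massuyeau proved a spin analogue with a prescribed isomorphism; see \cite[Theorem 3.1]{Mas}, and \cite{Survey} for a survey.

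The simplest proofs of the full statement that I know are the two in \cite{Mou}. Both construct surgery presentations of $M$ and $N$ in $S^3$ with equal linking matrices and with meridians matched by $\xi$. They then apply the Murakami--Nakanishi theorem on $\Delta$-moves \cite{MN}. To obtain the presentations, the first proof quotes Matveev's theorem for homology spheres. The second lifts $\xi$ to a stable isomorphism of lattices, refining work of Kneser--Puppe and Durfee \cite{KP,Dur}; see also \cite{DM}. Both proofs also need a normal form for degenerate linking matrices, the effect of Kirby moves on generators of $H_1$, and the classification of odd indefinite unimodular forms \cite[Chapter II, Theorem 4.3]{MH}.

\paragraph{What is new.}
The proof below quotes none of these results. Beyond elementary topology and the basic description of borromean surgery, its only inputs are the Lickorish--Wallace theorem and one local surgery identity. The earlier proofs also use Lickorish--Wallace and a local identity of the same kind, \cite[Lemma 2.1]{GGP}. There are two simplifications.
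\begin{enumerate}
\item We compare link exteriors directly and never construct matching presentations in $S^3$. No matrix is stabilized or normalized, no generators are followed through Kirby moves, and infinite $H_1$ needs no separate treatment.
\item Homology spheres are handled by a descent on the order of $H_1$ along a sequence of knot surgeries (Lemma~\ref{spheres}). The only arithmetic is parity and the inequality $|ab-c^2|<1$ for $0<ab<1$ and $|c|\le1$.
\end{enumerate}
Matveev's theorem is therefore reproved along the way.

\paragraph{Borrowed ideas.}
Killing homology by surgery on knots with adjusted linking numbers is the idea of \cite[Proposition 4.1]{Mou}, and Lemma~\ref{copy} is a coordinate-free version of it. For $S^3$, Lemma~\ref{links} goes back to \cite{Mat,MN}. We prove it by cutting a surface into genus one pieces, as in \cite{AL,CT}. The descent shows that every homology sphere is reached from $S^3$ by successive $\pm1$-surgeries on knots. That statement is classical, and is usually deduced from the classification of forms \cite{Sav}. Our argument for it is in the spirit of Hermite reduction and of peak reduction, but I have not seen it elsewhere.

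\section{Background and notation}

\paragraph{Borromean surgery.}
Surgery on a Y-graph is surgery on a six-component link: $0$-framed Borromean rings $B_1,B_2,B_3$, clasped respectively by the three framed leaves $\ell_1,\ell_2,\ell_3$ of the graph. A Y-link is a disjoint union of Y-graphs. The surgery removes a handlebody neighbourhood $V$ of each graph and glues back a handlebody in which the same subgroup of $H_1(\partial V)$ dies \cite[Section 6]{Mat}. So for a Y-link $\Gamma$ in the interior of any 3-manifold $X$, the groups $H_1(X)$ and $H_1(X(\Gamma))$ are the same quotient of $H_1$ of the complement of the handlebodies. This defines $\xi_\Gamma$.

\paragraph{The two inputs.}
The Lickorish--Wallace theorem \cite{Lic,Wal} says that every closed 3-manifold is obtained from $S^3$ by surgery on a framed link. The local identity is the following. It is the case of the tree Y in \cite[Theorem 23]{CT}; see also \cite[Lemma 4.4 and Corollary 4.5]{AL}.

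\begin{move}
Let $C,C'$ be disjoint oriented knots in a closed 3-manifold $M$, and let $F\subset M$ be a connected oriented surface of genus one with $\partial F=C'-C$. In any neighbourhood $W$ of $F$ there is a Y-graph $\Gamma$, disjoint from $C$, with a homeomorphism $M(\Gamma)\to M$ that is the identity outside $W$ and takes $C$ to $C'$.
\end{move}

We quote this move, and only recall its mechanism. The knot $C'$ is a band sum of $C$ with the boundary of a punctured torus $P\subset F$. The ring $B_1$ bounds a small punctured torus whose two bands are encircled by $B_2$ and $B_3$. One lets $\ell_2,\ell_3$ follow the bands of $P$ and takes for $\ell_1$ a meridian of $C$. Sliding the two small bands over $\ell_2,\ell_3$ turns $B_1$ into $\partial P$. Sliding $C$ over $B_1$ then turns $C$ into $C'$, and the six surgery curves cancel in pairs.

\paragraph{Links.}
From now on links are framed and oriented, with numbered components. Let $K=K_1\cup\dots\cup K_n$ be a link in a closed 3-manifold $M$. The boundary of its exterior $E(K)$ carries meridians $\mu_i$ and framing longitudes $\lambda_i$. Filling $E(K)$ along the $\mu_i$ gives $M$, and filling along the $\lambda_i$ gives the surgered manifold $M_K$. Thus
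\begin{equation}\label{fill}
H_1(M)=H_1(E(K))/\langle\mu_1,\dots,\mu_n\rangle,\qquad
H_1(M_K)=H_1(E(K))/\langle\lambda_1,\dots,\lambda_n\rangle .
\end{equation}
The cores of the new solid tori form the \emph{dual link} $K^*\subset M_K$. It has the same exterior as $K$, with meridians $\lambda_i$ and longitudes $-\mu_i$. Surgery on $K^*$ gives back $M$.

We write $\lk$ for the rational linking number of disjoint 1-cycles whose classes are torsion. Modulo $\Z$ it gives the linking pairing. Self-linking numbers are taken with the framing.

For $n$-component links $K\subset M$ and $K'\subset M'$, we write
\begin{itemize}
\item $K\approx K'$ if some isomorphism $H_1(E(K))\to H_1(E(K'))$ takes $\mu_i,\lambda_i$ to $\mu_i',\lambda_i'$ for all $i$;
\item $K\Y K'$ if, for some Y-link $\Gamma$ in the interior of $E(K)$, some homeomorphism $E(K)(\Gamma)\to E(K')$ takes $\mu_i,\lambda_i$ to $\mu_i',\lambda_i'$ for all $i$.
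\end{itemize}
The second condition says that a homeomorphism $M(\Gamma)\to M'$ takes $K$ to $K'$. For empty links we write it as $M\Y M'$. We will use three formal properties.
\begin{itemize}
\item[(a)] The relation $\Y$ implies $\approx$, by means of $\xi_\Gamma$. It is transitive, since by general position a second Y-link can be isotoped off the handlebodies glued in by the first surgery.
\item[(b)] Either relation holds for $K,K'$ if and only if it holds for $K^*,K'^*$, since the exteriors are the same. In particular, $K\Y K'$ implies $M_K\Y M'_{K'}$.
\item[(c)] Links in homology spheres satisfy $K\approx K'$ if and only if their linking matrices are equal. Indeed, $H_1(E(K))$ is then free on the $\mu_j$, and $\lambda_i=\sum_j\lk(K_i,K_j)\mu_j$.
\end{itemize}

\section{Copying a link from $M$ to $N$}

\begin{lemma}\label{copy}
Let $M,N,\xi$ be as in the Theorem, and let $K\subset M$ be a link whose components generate $H_1(M)$. Then there is a link $K'\subset N$ with $K\approx K'$ and $[K_i']=\xi[K_i]$ for all $i$.
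\end{lemma}

\begin{proof}
For $x\in\Z^n$ write $xK=\sum x_iK_i$, and similarly $x\lambda$ and $x\mu$. Put
\[
R=\{x\in\Z^n:[xK]=0\},\qquad T=\{x\in\Z^n:[xK]\in\Tors H_1(M)\},
\]
and let $\beta(x,y)=\lk(x\lambda,yK)$, a symmetric $\Q$-valued form on $T$.

Choose any link $K'\subset N$ with $[K_i']=\xi[K_i]$. It defines the same subgroups $R\subset T$, and a form $\beta'$ on $T$. Since $\xi$ preserves the linking pairing, $\beta-\beta'$ takes integer values. Since $\Z^n/T$ is free, $T$ is a direct summand of $\Z^n$. So $\beta-\beta'$ is the restriction of a form on $\Z^n$ given by a symmetric integer matrix $(\delta_{ij})$. For each $i<j$, pass $K_i'$ through $K_j'$ algebraically $\delta_{ij}$ times. Also add $\delta_{ii}$ to the framing of each $K_i'$. This keeps the classes $[K_i']$ and adds $\sum_{i,j}\delta_{ij}x_iy_j$ to $\beta'(x,y)$. So now $\beta'=\beta$.

By \eqref{fill}, the $\mu_i$ and $\lambda_i$ generate $H_1(E(K))$, and likewise for $K'$. It therefore suffices to show that the relations among them depend only on $R$ and $\beta$. We claim that
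\[
x\lambda+u\mu=0\ \text{ in }H_1(E(K))
\iff
x\in R\ \text{ and }\ \beta(x,y)+u\cdot y=0\ \text{ for all }y\in R .
\]
The cycle $z=x\lambda+u\mu$ bounds in $M$ exactly when $x\in R$, so assume $x\in R$. Let $S$ be a 2-chain in $M$, transverse to $K$, with $\partial S=z$. Intersection with $S$ defines a linear form $s(y)=S\cdot yK$ on $\Z^n$. For $y\in R$ we have
\[
s(y)=\lk(z,yK)=\beta(x,y)+u\cdot y .
\]
If $z$ bounds in $E(K)$, we can choose $S$ in $E(K)$, and then $s=0$. Conversely, if $s$ vanishes on $R$, it factors through $\Z^n/R=H_1(M)$. By Poincar\'e duality it is then given by intersection with a 2-cycle of $M$. After subtracting this cycle from $S$, we have $S\cdot K_i=0$ for every $i$. Removing small discs around the points of $S\cap K$ gives $z=\sum_i(S\cdot K_i)\mu_i=0$ in $H_1(E(K))$.
\end{proof}

\section{Links in one homology sphere}

\begin{lemma}\label{links}
If $L$ and $L'$ are links in the same homology sphere and $L\approx L'$, then $L\Y L'$.
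\end{lemma}

\begin{proof}
By (c), the links have the same linking matrix $(a_{ij})$. Isotope $L'$, letting it cross $L$, until it is disjoint from $L$ and $\lk(L_i',L_j)=a_{ij}$ for all $i\ne j$.

Fix $i$, and take a connected Seifert surface with boundary $L_i'-L_i$. For $j\ne i$, each of $L_j$ and $L_j'$ meets it algebraically $a_{ij}-a_{ij}=0$ times. Adding tubes along these knots makes the surface disjoint from them, and we may assume that its genus is positive. Cut it into a succession of genus one surfaces with two boundary circles each. The genus one move, applied to these in order, turns $L_i$ into $L_i'$ and fixes $L_j$ and $L_j'$ for all $j\ne i$.

Doing this for $i=1,\dots,n$ in turn gives $L\Y L''$, where $L''$ is $L'$ with some framing. By (a) and (c), $L''$ has linking matrix $(a_{ij})$. So its framing is that of $L'$.
\end{proof}

\section{Homology spheres, by descent}

For a closed 3-manifold $M$, let $h(M)$ be the order of $H_1(M)$, or $0$ if this group is infinite. If $h(M)\ne0$, then linking numbers in $M$ lie in $\frac1{h(M)}\Z$, and every link $L\subset M$ satisfies the familiar formula
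\begin{equation}\label{det}
h(M_L)=h(M)\,\bigl|\det\bigl(\lk(L_i,L_j)\bigr)\bigr| .
\end{equation}
This follows from \eqref{fill}, because the $\mu_j$ form a basis of $H_1(E(L);\Q)$ in which $\lambda_i=\sum_j\lk(L_i,L_j)\mu_j$.

Call two closed 3-manifolds \emph{adjacent} if one is obtained from the other by surgery on a framed knot. Equivalently, they are fillings of one knot exterior along two curves that meet once. So adjacency is symmetric, and surgeries on the same knot with framings differing by $1$ are adjacent.

\begin{lemma}\label{spheres}
Every homology sphere $\Sigma$ satisfies $S^3\Y\Sigma$.
\end{lemma}

\begin{proof}
A \emph{chain} is a sequence $S^3=M_0,M_1,\dots,M_r=\Sigma$ in which consecutive terms are adjacent, every $h(M_i)$ is nonzero, and no two consecutive $h(M_i)$ are even. We will find a chain consisting of homology spheres.

\medskip\noindent\emph{Step 1: a chain exists.}
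By Lickorish--Wallace, it suffices to prove the following: if $h(M)$ and $h(M_L)$ are odd, then $M$ and $M_L$ are joined by a sequence of adjacent manifolds with odd $h$. We use induction on the number of components of $L$, the empty link being trivial.

The linking numbers of $L$ have odd denominators, so each has a parity. By \eqref{det}, the linking matrix is invertible modulo $2$. If some component $K$ has odd self-linking number, pass from $M$ to $M_K$. Otherwise there are two components $K,J$ with even self-linking numbers $a,b$ and odd linking number $c$. Let $\widetilde K$ be $K$ with its framing increased by $1$, and pass along
\[
M,\quad M_{\widetilde K},\quad M_{\widetilde K\cup J},\quad M_{K\cup J}.
\]
The determinants $a+1$, $(a+1)b-c^2$ and $ab-c^2$ are odd, so these manifolds have odd $h$. In both cases, apply the induction hypothesis to the remaining components.

\medskip\noindent\emph{Step 2: lowering a peak.}
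Choose a chain for which $d=\max_i h(M_i)$ is as small as possible and, subject to that, is attained as few times as possible. We show that $d=1$.

Suppose that $d>1$, and let $M$ be the first term with $h(M)=d$. It is not an end of the chain. Write its predecessor as $M_K$ and its successor as $M_J$, for disjoint framed knots $K,J\subset M$. By \eqref{det},
\[
0<|\lk(K,K)|<1,\qquad 0<|\lk(J,J)|\le1 .
\]
Put $b=\lk(J,J)$. We assume $b>0$; the case $b<0$ is the same with all orientations reversed. The knot $K$ has two framings $K^+$ and $K^-$ with self-linking numbers $a\in(0,1)$ and $a-1$, and one of them is the given framing. Put $c=\lk(K,J)$. By passing $J$ through $K$ we can change $c$ by any integer without changing $M_K$ or $M_J$. Start with $c\in[0,1)$.

For a suitable sign, we will replace the segment $M_K,\ M,\ M_J$ of the chain by
\[
M_K,\quad M_{K^\pm},\quad M_{K^\pm\cup J},\quad M_J,
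\]
omitting the repeated term if $K^\pm=K$. Consecutive terms are adjacent, and \eqref{det} gives
\begin{align*}
h(M_{K^+})&=da, & h(M_{K^+\cup J})&=d\,|ab-c^2|,\\
h(M_{K^-})&=d(1-a), & h(M_{K^-\cup J})&=d\,|ab-c^2-b| .
\end{align*}
The two numbers on the left are positive integers with sum $d$. Since $0<ab<1$, we also have $h(M_{K^+\cup J})<d$ whenever $|c|\le1$.

\emph{Suppose that $d$ is odd.} Then $h(M_{K^+})$ and $h(M_{K^-})$ are not both even. Replacing $c$ by $c-1$ changes the integer $d(ab-c^2)$ by $2dc-d$, which is odd because $dc\in\Z$. So one of the two values $c$, $c-1$ makes $h(M_{K^+\cup J})$ odd, and in particular nonzero. Use that value and $K^+$.

\emph{Suppose that $d$ is even.} Then $h(M_K)$ and $h(M_J)$ are odd, by the definition of a chain. Hence $h(M_{K^+})$ and $h(M_{K^-})$ are both odd, and we only need $0<h(M_{K^\pm\cup J})<d$. If $ab\ne c^2$, use $K^+$. If $ab=c^2$, use $K^-$. In that case $h(M_{K^-\cup J})=db=h(M_J)$, which is odd and at most $d$, hence less than $d$.

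In each case we obtain a chain in which $M$ has been replaced by terms with $h<d$. This contradicts the choice of the chain. So $d=1$.

\medskip\noindent\emph{Step 3: conclusion.}
All the $M_i$ are now homology spheres. By \eqref{det}, $M_{i+1}\cong(M_i)_K$ for a knot $K\subset M_i$ with framing $\pm1$. Let $U$ be an unknot in a ball of $M_i$ with the same framing, so that $(M_i)_U\cong M_i$. By (c) and Lemma~\ref{links} we have $U\Y K$, and so $M_i\Y M_{i+1}$ by (b). Transitivity gives $S^3\Y\Sigma$.
\end{proof}

\section{Proof of the Theorem}

By Lickorish--Wallace there is a link $K\subset M$ with $M_K\cong S^3$, namely the dual of a surgery presentation of $M$. Its components generate $H_1(M)$, because by \eqref{fill} the group $H_1(M)/\langle[K_1],\dots,[K_n]\rangle$ is a quotient of $H_1(M_K)=0$.

Lemma~\ref{copy} gives a link $K'\subset N$ with $K\approx K'$ and $[K_i']=\xi[K_i]$. Put $\Sigma=N_{K'}$. By \eqref{fill}, $H_1(\Sigma)\cong H_1(M_K)=0$, so $\Sigma$ is a homology sphere.

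By Lemma~\ref{spheres}, surgery on some Y-link turns $M_K\cong S^3$ into $\Sigma$. Isotope this Y-link off $K^*$. Then $K^*\Y L$ for some link $L\subset\Sigma$. By (a) and (b),
\[
L\approx K^*\approx K'^*.
\]
Both $L$ and $K'^*$ lie in $\Sigma$, so Lemma~\ref{links} gives $L\Y K'^*$. Hence $K^*\Y K'^*$, and therefore $K\Y K'$ by (b).

This means that there are a Y-link $\Gamma\subset M$, lying in the exterior of $K$, and a homeomorphism $f\colon M(\Gamma)\to N$ that takes each oriented knot $K_i$ to $K_i'$. Consequently
\[
f_*\xi_\Gamma[K_i]=[K_i']=\xi[K_i]\qquad\text{for all }i .
\]
The classes $[K_i]$ generate $H_1(M)$, so $f_*\circ\xi_\Gamma=\xi$. \qed

\end{document}
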